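# A Short Range Potential That a Linearly Polarized Field Fails to Ionize: Floquet Bound States in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle in three dimensions which moves in a static potential $V(x)$ and a uniform electric field $E\cos\omega t$, with the usual dipole coupling. We prove that for every $E\ne0$ and every $\omega>0$ there is a real analytic $V$, decaying with all its derivatives faster than any power, for which the Floquet operator has a square integrable eigenfunction. This state never ionizes, although infinitely many multiphoton channels are open. Its quasi-energy lies at the ponderomotive threshold. The potential is a shallow well surrounded by weak, distant gratings, which cancel the emitted wave in every channel and every direction.

PACS: 03.65.Db; 03.65.Nk; 32.80.Rm

## 1. Introduction

An electron held by a decaying potential in an oscillating electric field can absorb any number of photons, and one expects it to escape eventually. In weak fields the bound states turn into resonances [1]. For strong fields, numerical and approximate methods predict that the escape rate can fall as the intensity grows [2], and there are rigorous bounds for short pulses [3]. None of this tells us whether the rate can be exactly zero. Scattering theory [4,5] reduces that question to the existence of Floquet eigenvalues, but does not decide whether a short range potential can have one. We show that it can, in three dimensions and for a linearly polarized field of any strength and frequency.

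A state which does not decay must have zero emission amplitude for every photon number and every direction. The time dependence of the Hamiltonian is prescribed, so all these conditions have to be met by the static potential alone. Our potential is therefore specially constructed, while the coupling to the field is the standard one.

## 2. The model

With $\hbar=2m=1$ the Schrödinger equation is
$$i\partial_t\Psi=\left[-\Delta+V(x)+Ex_1\cos\omega t\right]\Psi,\qquad x\in\mathbb R^3.\tag{1}$$
We assume that 1) $V$ is real, static and rapidly decaying, 2) the field is classical, uniform and on for all times, and 3) $E\ne0$ and $\omega>0$ are arbitrary. Ionization is complete if, for every initial state, the probability of each bounded region tends to zero.

For short range $V$, every state is the sum of a scattering state and a superposition of Floquet bound states [4,5]. With dipole coupling, complete ionization at all field strengths was proved for the one-dimensional delta well in [6], and it is expected for essentially all potentials and forcings [7]. The exceptions found in [8,9] use forcings which are localized in space, and that of [10] is a lattice model. We know of no published example of a Floquet bound state for (1) with a decaying $V$. Our result is the following.

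*Theorem.* Let $E\neq0$, $\omega>0$ and $T=2\pi/\omega$. There is a real Schwartz potential $V$, analytic in a strip $|\operatorname{Im}x|<\varrho$ and with $\sup|V|$ as small as we wish, for which (1) has a nonzero solution $\Psi\in C(\mathbb R;H^2(\mathbb R^3))$ satisfying
$$\Psi(x,t+T)=e^{-iE^2T/(2\omega^2)}\,\Psi(x,t).\tag{2}$$

The orbit of $\Psi$ is precompact in $L^2$, and the evolution conserves scalar products. Hence no initial state having a nonzero overlap with $\Psi(\cdot,0)$ ionizes completely.

By scaling and a time shift we take $\omega=1$ and $E>0$. We pass to the Kramers–Henneberger frame [11] by setting
$$\Psi=\exp\Big(\tfrac i2\dot a\cdot x-\tfrac i4\int_0^t|\dot a|^2\Big)\psi(x-a(t),t),\qquad a(t)=\alpha\cos t\;e_1,\quad\alpha=2E.$$
We then need a $2\pi$-periodic solution of
$$F(V,\psi):=L\psi+\tilde V\psi=0,\qquad L=-\Delta-i\partial_t,\quad \tilde V(x,t)=V(x+a(t)).\tag{3}$$
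Write $f=\sum_nf_n(x)e^{-int}$, so that $(Lf)_n=(-\Delta-n)f_n$. The harmonics $n\ge1$ are the open channels. The operation $f^*(x,t)=\overline{f(x,-t)}$ conjugates each $f_n$, respects products and commutes with $L$. We call $f$ *symmetric* if $f^*=f$. For real $V$, the function $\tilde V$ is symmetric.

We solve (3) by a Newton iteration which removes the error with oscillating corrections, as in the methods of Kolmogorov and Nash [12]. Distant resonant oscillations of the potential are a classical way to create embedded eigenvalues [13], but there they decay no faster than $1/|x|$. Here they can be much weaker. A static grating moves in the frame (3), so successive reflections carry a small part of the harmonic $n=0$ to high channels, as in Fermi acceleration. Each of these waves is confined between the grating which emits it and a second one which cancels it. Confinement of a propagating harmonic between two sources is also the mechanism of the bound states in [9]. A last set of gratings then scatters the confined waves into the negative of the outgoing radiation.

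## 3. Approximate bound states

*The reference well.* Fix a real radial function $S$ of Gevrey class 2, constant near $0$ and equal to $-3\log|y|$ for $|y|\ge1$. Then $\varphi=y_2e^{S}$ belongs to $L^2$ and is harmonic for $|y|>1$. The function $U=\Delta\varphi/\varphi$ is radial, Gevrey, and supported in the unit ball. For a large constant $Y$ put
$$\phi_*(x)=\varphi(x/Y),\qquad V_*(x)=Y^{-2}U(x/Y),\qquad (-\Delta+V_*)\phi_*=0 .$$

*Scales.* Each step has a large real parameter $N$, and
$$\begin{gathered}\varepsilon=e^{-N^{9/10}},\quad Q=e^{N^{4/5}},\quad\eta=e^{-N^{1/4}},\quad X=e^{N^{1/10}},\quad \ell=e^{N^{1/20}},\\ D=X\ell^3,\quad\tau=\varepsilon^{2/5},\quad\delta=N^{-1/10},\quad R=\lceil N^2\rceil .\end{gathered}\tag{4}$$
We denote by $X',\varepsilon'$ the values at $N'=1.1N$. For every fixed $C$,
$$N^C\ll\ell,\quad X\ell^C\ll X',\quad X'^{\,C}\ll\eta^{-1},\quad \eta^{-C\sqrt N}\ll Q,\quad Q^C\ll\varepsilon^{-1}.$$
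Constants $c,C$ may depend on $\alpha$ and on fixed choices, but not on $N$ or $Y$. We write $A\lesssim B$ for $A\le N^CB$. A quantity is *negligible* if it is at most $e^{-cN^{3/2}}$.

For $1\le s\le2$ and $m_X=\langle x/Y\rangle^6e^{\sqrt{|x|/X}}$ define
$$\|f\|_s=\sum_ne^{s|n|}\|f_n\|_2,\quad\|f\|_{s,X}=\|m_Xf\|_s,\quad|f|_{s,X}=\sum_ne^{s|n|}\|m_Xf_n\|_\infty .\tag{5}$$
Then $\|fg\|_{s,X}\le|f|_{s,X}\|g\|_s$.

Let $X\ge Y$. A real $V$ and a symmetric $\psi$ form an *$(N,s,\theta)$-admissible pair* if $\psi=\phi+v$, where $\phi$ is real, independent of $t$ and harmonic for $|x|>X$, and
$$\begin{gathered}\|F(V,\psi)\|_{s,X}\le\varepsilon,\qquad|\tilde V-V_*|_{s,X}\le\theta Y^{-2},\\ \|\phi-\phi_*\|_2+\|v\|_{s,X}\le\theta Y^{3/2},\qquad|\phi-\phi_*|\le\theta Y^2|x|^{-2}\ \text{ for }|x|>X.\end{gathered}\tag{6}$$

*Proposition.* There are $\theta_0,\varrho>0$ such that the following holds for all large $Y$.

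(i) For the $N$ with $X=Y$ there is an $(N,2,Y^{-1/2})$-admissible pair. Its potential is entire and rapidly decreasing in $|\operatorname{Im}x|\le\varrho$.

(ii) Let $(V,\psi)$ be $(N,s+\delta,\theta)$-admissible, with $1\le s\le2-\delta$ and $\theta\le\theta_0$. Then there is an $(N',s,\theta+\eta^{1/2})$-admissible pair $(V',\psi')$ such that $V'-V$ is entire and, for every $k\ge0$,
$$\|\psi'-\psi\|_s\le\eta^{1/2},\qquad\sup_{|\operatorname{Im}x|\le\varrho}\langle\operatorname{Re}x\rangle^k|V'-V|\le C_kX'^{\,k}\eta^{1/2}.\tag{7}$$

*Proof of the Theorem.* Start from (i) and apply (ii) repeatedly. The values of $N$ grow geometrically, so for large $Y$ the sums of all the $\delta$ and all the $\eta^{1/2}$ are as small as we wish. Thus $s\ge1$ and $\theta\le\theta_0$ at every step.

Since $\sum X'^{\,k}\eta^{1/2}<\infty$ for each $k$, the potentials converge in the strip with every polynomial weight. By Cauchy's estimates the limit $V$ is a Schwartz function, and (6) gives $\sup|V|\le CY^{-2}$.

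The wave functions converge in $\|\cdot\|_1$ to a distributional solution $\psi$ of (3). It is nonzero because $\|\phi_*\|_2=Y^{3/2}\|\varphi\|_2$ and $\theta$ is small. Finally $\psi$ is smooth in $t$ with values in $L^2$, so (3) gives $\psi\in C(\mathbb R;H^2)$. Undoing the change of frame gives (2). ∎

The next four sections prove the Proposition.

## 4. Gratings

*Envelopes.* An envelope is a function $g(x,t)$ with finite norm
$$[g]_\lambda=\sum_ne^{s|n|}\sum_{m\ge0}\frac{\lambda^m}{m!^2}\|\nabla^mg_n\|_\infty .\tag{8}$$
Here $\|\nabla^mg_n\|_\infty$ is the supremum of all $m$-th derivatives along unit vectors. This is a Banach algebra norm. Gevrey cutoffs varying on the scale $C\lambda$ have bounded norm, and
$$[\partial g]_{(1-\vartheta)\lambda}\le C\vartheta^{-2}\lambda^{-1}[g]_\lambda .$$

We always start with $\lambda\ge c\ell$ and take $\vartheta=N^{-6}$ at each differentiation. No construction below composes more than $N^5$ derivatives, so $\lambda$ never drops by more than half. We therefore omit the subscript and treat a derivative as an operator of norm $\lesssim\lambda^{-1}$.

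In particular, suppose a map $\Phi$ involves at most $2R$ derivatives, preserves a ball of radius at most 1, and has Lipschitz constant at most $1/2$ in this sense. Then $R$ iterations produce a point $y$ with $\Phi(y)-y$ negligible. Neumann series are likewise stopped after $R$ terms.

A *wave* is a finite sum of terms $ge^{i\xi\cdot x}$ with compactly supported envelopes. We call $\xi$ the carrier and $\sum[g]$ the *size*. We have
$$e^{-i\xi\cdot x}L(ge^{i\xi\cdot x})=\mathsf Dg+\mathsf Tg,\qquad(\mathsf Dg)_n=(|\xi|^2-n)g_n,\quad\mathsf T=-2i\xi\cdot\nabla-\Delta .\tag{9}$$

*Nonresonant errors.* Suppose $|\xi|\lesssim1$, $[g]\le Q^C$, and $\big||\xi|^2-n\big|\ge N^{-C}$ for all harmonics present in $g$. Then $\mathsf D^{-1}\mathsf T$ has norm $\lesssim\lambda^{-1}$. The Neumann series gives $g'$, supported in $\operatorname{supp}g$, with $[g']\lesssim[g]$ and $L(g'e^{i\xi\cdot x})+ge^{i\xi\cdot x}$ negligible. Such an error is therefore removed by changing $\psi$ alone.

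*Gratings and their potentials.* Let $W(x)$ be a compactly supported envelope and $|K|\le C\sqrt N$. Define the grating
$$\mathcal G_K[W]=e^{iK\cdot(x+a(t))}\sum_{m<R}\frac{(a(t)\cdot\nabla)^mW}{m!}.\tag{10}$$
The harmonics of $e^{iK\cdot a(t)}$ are $B_\nu(K)=i^\nu J_\nu(\alpha K\cdot e_1)$. With $z=\alpha|K\cdot e_1|$ and $\Gamma(K)=\sum_\nu e^{s|\nu|}|B_\nu(K)|$,
$$e^{z\sinh s}\le\Gamma(K)\le C(1+z)e^{z\sinh s}\le Q.\tag{11}$$
The first inequality comes from the generating function of $J_\nu$. The second comes from $|J_\nu(z)|\le e^{z\sinh s'-s'|\nu|}$ with $s'=s+(1+z)^{-1}$.

We call $\Gamma(K)[W]$ the *size* of the grating. The envelope of (10) has norm at most twice this size, and the terms with $m\ge1$ contribute $\lesssim\lambda^{-1}\Gamma(K)[W]$. For waves and gratings supported in $|x|\le X'$, the norms (5) with weight $m_{X'}$ are at most $CX'^{\,8}$ times the size.

To pass to a static potential, fix a real even $\rho$ whose Fourier transform is a compactly supported Gevrey function of class 2, equal to $1$ near $0$. The *potential of the grating* (10) is the entire function $e^{iK\cdot x}(\rho*W)$.

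Suppose $[W]\le Q^C$ and $W$ is supported in $|x|\le Z$, where $Z=X$ or $X'$. Then this potential, evaluated at $x+a(t)$, differs from (10) by a term negligible in $|\cdot|_{s,Z}$. To see this, note that for complex $\zeta$ in a bounded set
$$|\rho(y+\zeta)|\le Ce^{-c\sqrt{|y|}},\qquad\int\rho(y+\zeta)(-y)^\gamma dy=\zeta^\gamma .$$
Expand $W(x-y)$ to order $R$ in $(\rho*W)(x+\zeta)=\int\rho(y+\zeta)W(x-y)\,dy$, with $\zeta=a(t)$ and $|\operatorname{Im}t|\le3$. The polynomial terms give the sum in (10), and the remainder is at most $(CR^4/\lambda)^R[W]$. The same remainder is also at most $C[W]\exp(-c\operatorname{dist}(x,\operatorname{supp}W)^{1/2})$. The geometric mean of the two bounds absorbs the weight $m_Z$, and Cauchy's estimate in $t$ gives the claim.

A grating plus its star has a real potential, and so has $\mathcal G_0[W]$ for real $W$.

*Resonant errors.* Suppose that either $K=0$, $\nu=0$, or
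$$1\le z\le|\nu|/2,\qquad|\nu|\le C\sqrt N.\tag{12}$$
Let $g(x)$ be a compactly supported envelope with $[g]\le Q^C$. Then the equation
$$\big(e^{-iK\cdot x}\mathcal G_K[W]\big)_\nu=g\tag{13}$$
can be solved up to a negligible error, with $[W]\le2Q[g]$ and $\operatorname{supp}W\subset\operatorname{supp}g$.

Indeed, for $\nu>0$ we have [14]
$$J_\nu(z)=\frac{(z/2)^\nu}{\nu!}\prod_k\Big(1-\frac{z^2}{j_{\nu,k}^2}\Big),\qquad j_{\nu,k}>\nu,\qquad\sum_kj_{\nu,k}^{-2}=\frac1{4\nu+4},$$
and $J_{-\nu}=(-1)^\nu J_\nu$. Under (12) this gives $|J_\nu(z)|\ge e^{-C\sqrt N\log N}\ge Q^{-1}$. It also gives $|J_\nu'/J_\nu|\le C\sqrt N$ on the complex disc of radius $1/N$ about $z$, so that $|J_\nu^{(m)}(z)|\le Cm!N^m|J_\nu(z)|$.

The left side of (13) equals
$$\sum_{m<R}\frac{(e_1\cdot\nabla_K)^mB_\nu(K)}{m!}(-i\partial_1)^mW=B_\nu(K)(1+\mathsf E)W,$$
where $\mathsf E$ is a differential operator of norm $\lesssim\lambda^{-1}$. A Neumann series inverts it. For $K=0$, $\nu=0$ the same holds with $B_0=1$, and $W$ is real when $g$ is real.

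*The first approximation.* We now prove part (i). Take $s=2$ and $\lambda=cY$. We look for $\psi=\phi_*(1+q)$ and the grating $\mathcal G_0[V_*+w]$. Here $w(x)$ and $q(x,t)$ are symmetric, even in $x_2$ and supported in $|x|\le Y$, and $q_0=0$. Then
$$(L+\mathcal G_0[V_*+w])\psi=\phi_*\,(-i\partial_tq+w+\mathcal N),$$
$$\mathcal N=-\Delta q-2\frac{\nabla\phi_*}{\phi_*}\cdot\nabla q+wq+\big(\mathcal G_0[V_*+w]-V_*-w\big)(1+q).$$
The only apparently singular term is $x_2^{-1}\partial_2q=\int_0^1\partial_2^2q(x_1,rx_2,x_3,t)\,dr$, which counts as two derivatives.

Consider the map $w\mapsto-\mathcal N_0$, $q_n\mapsto\mathcal N_n/n$ for $n\neq0$. On the ball $[w]+[q]\le Y^{-2}$ its Lipschitz constant is $\lesssim Y^{-1}$, and its value at $0$ is $\lesssim Y^{-3}$. Iteration gives $[w]+[q]\lesssim Y^{-3}$ and a negligible error. Thus $V=\rho*(V_*+w)$, $\phi=\phi_*$ and $v=\phi_*q$ satisfy (i). ∎

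## 5. Trapped waves

In this section and the next, $\phi$ is any real function, harmonic for $|x|>D/4$, with $|\phi-\phi_*|\le2\theta_0Y^2|x|^{-2}$ there.

*Cylinders.* Cover the shell $\Sigma=\{D\le|x|\le2D\}$ by finitely many balls of radius $D/20$ with centers $x_b\in\Sigma$. For each center choose seven unit vectors $u^\circ$ with
$$|u^\circ\cdot x_b|\le|x_b|/2,\qquad u^\circ\cdot e_1\ne0,\qquad u^\circ\cdot e_2\ne0 .$$
No two of all these vectors are to be parallel. The points $x_b/D$ and the vectors $u^\circ$ are independent of $N$. Replace each $u^\circ$ by a unit vector $u$ with $|u-u^\circ|\le N^{-2}$, to be chosen in Section 6.

Write $x=x_b+\sigma u+x_\perp$ with $x_\perp\perp u$. The *cylinder* of $u$ is $\{|\sigma|\le(A+1)D,\ |x_\perp|\le D/8\}$. Its *ends* are the parts with $|\sigma|\ge AD$, and its *core* is $\{|\sigma|<AD,\ |x_\perp|<D/10\}$. Every line parallel to $u$ which meets the cylinder stays at distance at least $D/2$ from the origin.

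Fix the constant $A$ so large that the $D$-neighborhood of each end meets no other cylinder and lies in $\{|x|\ge10D,\ |x_2|\ge c|x|\}$. For small $\theta_0$, the harmonic function $P_0=D^2Y^{-2}\phi$ then satisfies $c\le|P_0|\le C$ in these neighborhoods. Hence $P_0$ and $1/P_0$ agree on the ends with envelopes of bounded norm, for any $\lambda\le cD$.

*Levels.* For each cylinder let $n_0=0$ and let $n_1$ be the least squarefree integer above $\sqrt N$. For $j\ge2$ let $n_j$ be the least squarefree integer above $(\sqrt{n_{j-1}}+\alpha|u^\circ\cdot e_1|\cosh s)^2$. Stop at the first $n_M>3N/2$. Put
$$\kappa_j=(-1)^j\sqrt{n_j},\qquad\xi_j=\kappa_ju,\qquad K_j=\xi_j-\xi_{j-1},\qquad\nu_j=n_j-n_{j-1}.$$
The gaps between squarefree integers near $n$ are $O(n^{1/5}\log n)$ [15]. Hence $M$, $\nu_j$ and $|K_j|$ are all at most $C\sqrt N$, and $n_M\le2N$.

These levels have two properties. First, each reflection is almost as efficient as (11) allows:
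$$\Gamma(K_j)\lesssim e^{s\nu_j}|B_{\nu_j}(K_j)|,\qquad2\le j\le M.\tag{14}$$
To prove this, write $\nu_j=z\cosh\beta$ with $z=\alpha|K_j\cdot e_1|$. Then $\beta=s+O(n_j^{-1/4})$. Debye's formula [14] says that $J_\nu(z)\sim(2\pi\nu\tanh\beta)^{-1/2}e^{z\sinh\beta-\nu\beta}$, uniformly for $\beta$ in compact subsets of $(0,\infty)$. Since
$$z\sinh\beta+(s-\beta)z\cosh\beta=z\sinh s+O\big(z(s-\beta)^2\big)=z\sinh s+O(1),$$
(14) follows from (11).

Second, unwanted reflections are nonresonant. If $2\le k\le M$, $0\le j<k$, $0<|l|\le2R$ and $(j,l)\ne(k-1,1)$, then
$$\operatorname{dist}\big(|\xi_j+lK_k|^2,\mathbb Z\big)\ge N^{-C}.\tag{15}$$
Indeed, $\beta=\kappa_j+l(\kappa_k-\kappa_{k-1})$ contains the square roots of at least two distinct squarefree integers with nonzero coefficients. Such roots are linearly independent over $\mathbb Q$ [16], so $\beta^2$ is not an integer. If $n$ is the nearest integer, $\beta^2-n$ is a nonzero algebraic integer of degree at most 8. Its conjugates are $\lesssim1$ in modulus and their product is a nonzero integer. This proves (15).

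Let $\Pi_j=\eta^je^{-sn_j}e^{i\xi_j\cdot x-in_jt}$ for $1\le j\le M$.

*Lemma 1.* For each cylinder there are a symmetric sum of gratings $\mathcal W$, supported in the ends and with all $K$ parallel to $u$, and a symmetric wave $\Omega$ supported in the cylinder, with the following properties. Both have size $\lesssim\eta$, and
$$L\Omega+\mathcal W(\phi+\Omega)\quad\text{has size at most }Q^C\tau^3 .\tag{16}$$
Outside the ends,
$$\Omega=\tau\sum_{j=1}^M\big(P_j\Pi_j+(P_j\Pi_j)^*\big),\tag{17}$$
where $P_j=P_j(x)$, $[P_j]\le C$, and $P_j=1$ in the core.

*Proof.* Put $d=D/N$ and $\lambda=cd$. For $1\le j\le M$ let
$$\mathcal C_j=\{|\sigma|\le(A+1)D-2jd,\ |x_\perp|\le D/8-2jd\}.$$
Choose cutoffs $\chi_j(\sigma)$ and $\zeta_j(x_\perp)$, supported in these ranges and equal to 1 when the bounds are lowered by $d$. Let $Z_j$ be the two end slabs of $\mathcal C_j$ of thickness $d$. The sets $Z_j$ are disjoint and lie in the ends. Also $\chi_j\zeta_j=1$ near $\mathcal C_{j+1}$ and in the core.

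We first build all the gratings except those in $Z_1$. Take
$$\mathcal W=\eta\,\mathcal G_0[w_0]+\sum_{k=2}^M\big(\mathcal G_{K_k}[\gamma_kw_k]+\mathcal G_{K_k}[\gamma_kw_k]^*\big),\qquad\gamma_k=\frac{\eta e^{-s\nu_k}}{B_{\nu_k}(K_k)} .$$
Here $w_k$ is supported in $Z_k$, and $w_0$ is real and supported in $Z'=Z_2\cup\dots\cup Z_M$. By (14) the size of $\mathcal W$ is $\lesssim\eta\|w\|$, where $\|w\|=\sum[w_k]$.

*Labels.* The terms of a wave will carry one of the following labels.

- A main label $j\ge1$ has carrier $\xi_j$, support in $\mathcal C_j$ and weight $\eta^j$.
- The main label $0$ has carrier $0$, support in $Z'$ and weight $\eta$.
- A side label $(j,k,l)$, with indices as in (15), has carrier $\xi_j+lK_k$, support in $Z_k$ and weight $\eta^{j+|l|}$.

Let $\|q\|$ be the sum of the envelope norms of a labeled wave $q$, each divided by its weight.

On $Z_k$, regard a main label $j<k$ as $(j,k,0)$ and the main label $k$ as $(k-1,k,1)$. Terms with main label $j>k$ vanish there. The $k$-th grating changes $l$ by $\pm1$, so it lowers a weight by at most the factor $\eta$. Therefore
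$$\|\mathcal Wq\|\lesssim\|w\|\,\|q\|,\qquad\|\mathcal WP_0\|\lesssim\|w\| .$$

Call the harmonic $n_j$ of the main label $j$ *resonant*. All other components will be marked "nr". On them $\mathsf D^{-1}$ has norm $\lesssim1$, by (15).

*The equations.* Let $P=P_0+\sum_{j\ge1}P_j(x)\Pi_j$, and let $q$ be a labeled wave with no resonant component. In the cylinder $LP_0=0$, so by (9) the components of $(L+\mathcal W)(P+q)$ are
$$\begin{gathered}\mathsf Dq+(\mathcal WP)_{\rm nr}+\mathcal N_{\rm nr},\qquad\eta\,(w_0P_0+\mathcal N_0),\\ \Pi_j\,(-2i\kappa_j\partial_\sigma P_j+w_jP_{j-1}+\mathcal N_j),\qquad 1\le j\le M,\end{gathered}\tag{18}$$
except that the term $w_1P_0$ is absent for $j=1$. Here $\mathcal N_{\rm nr}=\mathsf Tq+(\mathcal Wq)_{\rm nr}$, and the remainders $\mathcal N_j$ collect four kinds of terms:

- $-\Delta P_j$;
- the terms with $m\ge1$ in (10) which accompany $w_jP_{j-1}$ or $w_0P_0$, bilinear in $(w,P)$ with norm $\lesssim D^{-1}$;
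- the resonant part of $\mathcal Wq$, bilinear in $(w,q)$ with norm $\lesssim1$;
- for $j\ge1$, the action of $\eta\,\mathcal G_0[w_0]$ on $P_j\Pi_j$ and the reflection of $P_{j+1}\Pi_{j+1}$ back to label $j$, bilinear in $(w,P)$ with norm $\lesssim\eta$.

Replace $\mathcal N=(\mathcal N_{\rm nr},\mathcal N_0,\dots,\mathcal N_M)$ by a given $y$ with $\|y_{\rm nr}\|+\sum[y_j]\le D^{-3/2}$. We require that $y_{\rm nr}$ and $y_0$ be supported in $Z'$, that each $y_j$ with $j\ge1$ be supported in $\mathcal C_j$ and vanish in the core, and that the part of $y$ whose labels have first index $0$ be symmetric. All the expressions (18), with $w_1P_0$ included, then vanish for
$$\begin{gathered}P_j=\chi_j\Big(\zeta_j+\frac1{2i\kappa_j}\int_0^\sigma y_j\,d\sigma'\Big),\qquad w_j=\frac{2i\kappa_j\partial_\sigma P_j-y_j}{P_{j-1}},\\ w_0=-\frac{y_0}{P_0},\qquad q=-\mathsf D^{-1}\big(y_{\rm nr}+(\mathcal WP)_{\rm nr}\big).\end{gathered}\tag{19}$$

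Integration in $\sigma$ has norm at most $CD$, since a derivative along $u$ removes it and transverse derivatives commute with it. Thus $[P_j-\chi_j\zeta_j]\le CD^{-1/2}$, and $P_j=1$ in the core. The numerator of $w_j$ is supported in $Z_j$. There $\chi_{j-1}\zeta_{j-1}=1$ if $j\ge2$, so the division is legitimate in the algebra (8).

It follows that $\|w\|,\|q\|\lesssim D^{-1}$. The Lipschitz constants of $P_j$, $w$ and $q$ as functions of $y$ are $\lesssim D$, $\lesssim1$ and $\lesssim1$ respectively. By the list above, $\mathcal N(y)$ has norm $\lesssim D^{-2}$ and Lipschitz constant $\lesssim D^{-1}$. It also satisfies the support and symmetry conditions imposed on $y$.

Starting from $y=0$, after $R$ iterations $\mathcal N(y)-y$ is negligible. Only labels with $|l|\le R+3$ occur.

*Feeding the first level.* Labels with first index $0$ never mix with the others. Split $q=q'+q''$ accordingly, and put $\Theta=\sum_{j\ge1}P_j\Pi_j+q''$. Then $q'$ is symmetric and, up to negligible terms,
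$$Lq'+\mathcal W(P_0+q')=0,\qquad(L+\mathcal W)\Theta=-w_1P_0\Pi_1 .$$
For $\Omega=Y^2D^{-2}q'+\tau(\Theta+\Theta^*)$, the error in (16) is therefore $-\tau w_1P_0\Pi_1$ plus its star, up to negligible terms. It is supported in $Z_1$, where $\mathcal W=0$ and $\Omega=\tau P_1\Pi_1+\tau(P_1\Pi_1)^*$.

Cancel this error by a grating acting on $\phi$, using (13) with $(K,\nu)=(\xi_1,n_1)$. The other harmonics which this grating produces from $\phi$ are nonresonant, and we remove them by adding a wave. Add the stars of both corrections. They are supported in $Z_1$ and have size at most $Q^C\tau$.

The remaining error has size at most $Q^C\tau^2$ and carriers $0,\pm2\xi_1$. Repeat the procedure with $(K,\nu)=(0,0)$ and $(2\xi_1,4n_1)$. Both nonzero pairs satisfy (12). The error with carrier $0$ is symmetric, so its corrections are already symmetric. What is left has size at most $Q^C\tau^3$. Since $Q^C\tau\ll\eta$, the lemma follows. ∎

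Let $\mathcal W^{(2)}$ and $\psi^{(2)}$ be the sums of $\mathcal W$ and $\Omega$ over all cylinders. They still satisfy (16), because the ends of one cylinder meet no other cylinder.

## 6. Resonances

A grating placed in $\Sigma$ scatters all the waves which pass through it. We choose the directions $u$ so that only the intended scattering is resonant. Let $\mathcal P$ consist of $0$ and the vectors $\pm\xi_j$, $j\geq1$, of all the cylinders.

*Lemma 2.* There are a constant $\Lambda$ and a choice of the directions $u$ with the following property. Let $|\xi|^2$ be an integer in $[1,N]$, and take seven nonzero elements of $\mathcal P$ from seven different cylinders. Then one of them, $p$, satisfies
$$\operatorname{dist}\big(|\xi-p+p'|^2,\mathbb Z\big)\ge N^{-\Lambda}\quad\text{for all }p'\in\mathcal P\setminus\{p\}\text{ with }|\xi+p'|\ge1/7 .\tag{20}$$

*Proof.* Choose the $u$ independently and uniformly in their spherical caps. The integers $n_j$ do not depend on this choice. For a unit vector $e$ and an interval $I$,
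$$\operatorname{Prob}(u\cdot e\in I)\le CN^4|I|.\tag{21}$$

Suppose all seven elements fail, each with its own $p'$. Three pairs $(p,p')$ involve at most six cylinders. We can therefore select four failing pairs $(p_m,p_m')$ such that the cylinder of $p_m$ occurs in no earlier pair. Let $u_m$ be its direction, and write
$$\beta_m=p_m'-p_m=b_mu_m+\gamma_m .$$
Here $\gamma_m=p'_m$ if $p_m'$ belongs to another cylinder, and $\gamma_m=0$ otherwise. Then $|b_m|\ge1/N$, and $u_m$ is independent of $\gamma_m,\beta_1,\dots,\beta_{m-1}$. In all cases $|\xi+\gamma_4|\ge1/7$.

There are at most $N^C$ choices of indices for such four pairs. Apply (21) for $m=1,2,3$, with $e$ orthogonal to the earlier $\beta$'s. For a large constant $\Lambda_1$, with probability at least $3/4$, we get $|\det(\beta_1,\beta_2,\beta_3)|\ge N^{-\Lambda_1}$ for all these choices.

Failure of (20) means that $2\xi\cdot\beta_m+|\beta_m|^2$ is within $N^{-\Lambda}$ of an integer $k_m$, with $|k_m|\le CN$. Let $\xi^\circ$ solve the first three equations $2\xi^\circ\cdot\beta_m+|\beta_m|^2=k_m$ exactly. Then $|\xi-\xi^\circ|\le N^{C+\Lambda_1-\Lambda}$. For large $\Lambda$ this gives $|\xi^\circ+\gamma_4|\ge1/8$, and
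$$|\xi^\circ+\gamma_4|^2+b_4^2+2b_4(\xi^\circ+\gamma_4)\cdot u_4$$
is within $N^{C+\Lambda_1-\Lambda}$ of an integer of size at most $CN$.

For fixed indices and integers, $\xi^\circ$ is independent of $u_4$. By (21), this event has probability at most $N^{C+\Lambda_1-\Lambda}$. Summing over the $N^C$ choices gives less than $1/4$ when $\Lambda$ is large. Hence a good choice of directions exists. ∎

*Absorption of outgoing waves.* Let $\mathcal R_n$ be the operator with kernel $\cos(\sqrt n|x-y|)/(4\pi|x-y|)$ for $n\ge0$, and $e^{-\sqrt{|n|}\,|x-y|}/(4\pi|x-y|)$ for $n<0$. Thus $(-\Delta-n)\mathcal R_n=1$. Let $\chi$ be a real Gevrey cutoff on the scale $D$, equal to 1 for $|x|\le D$ and to 0 for $|x|\ge2D$.

*Lemma 3.* Let $G$ be symmetric and supported in $|x|\le X\ell$, with $\|G\|_s\le C\varepsilon$. Put
$$h=-\sum_{1\le n\le N}\big(2\nabla\chi\cdot\nabla+(\Delta\chi)\big)\mathcal R_nG_n\,e^{-int}.\tag{22}$$
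There are a symmetric sum of gratings $\mathcal W^{(3)}$ and a symmetric wave $\psi^{(3)}$, supported in $\Sigma$ and of size at most $Q^C\varepsilon/\tau$, such that $h+L\psi^{(3)}+\mathcal W^{(3)}(\phi+\psi^{(2)})$ is negligible.

*Proof.* Use a Gevrey partition of unity on $\Sigma$ with at most $D^3$ cells of diameter $C\ell$, and take $\lambda=c\ell$. Fix $n$ and a cell with center $x_0$, and put $\xi=\sqrt n\,x_0/|x_0|$.

For $|y|\le X\ell$, the function $|x-y|$ extends holomorphically to the complex ball $|x-x_0|\le2C\ell$, with gradient $x_0/|x_0|+O(\ell^{-2})$. Hence $e^{-i\xi\cdot x}e^{i\sqrt n|x-y|}/|x-y|$ is bounded in that ball. By Cauchy's estimates, the corresponding piece of $h$ is
$$g(x)e^{i\xi\cdot x-int}\ \text{ plus its star},\qquad e^{sn}[g]\le Q\varepsilon .$$
The problem is linear and $\phi+\psi^{(2)}$ is symmetric. It suffices to cancel the first of these two terms and then add the stars of the corrections.

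By (17), on the cell $\phi+\psi^{(2)}$ is a sum of terms $b_{p'}(x)e^{ip'\cdot x-i|p'|^2t}$, each of bounded size. Here $p'=0$, or $p'$ belongs to a cylinder meeting the cell. The lines of such a cylinder stay $D/2$ away from the origin, and the cell lies in $|x|\le3D$. So the sine of the angle between $\xi$ and its axis is at least $1/7$. Thus $|\xi+p'|\ge1/7$ for every term present.

The cell lies in the cores of the seven cylinders of some center $x_b$. From each of them choose $p=\pm\xi_j$ with
$$6\alpha\sqrt N\le n_j-n\le C\sqrt N,\qquad(p\cdot e_1)(\xi\cdot e_1)\le0 .$$
Keep the one given by Lemma 2. Then $K=\xi-p$ and $\nu=n-n_j$ satisfy (12), since $cN^{1/4}\le z\le3\alpha\sqrt N$.

On the cell $b_p=\tau\eta^je^{-sn_j}$ is constant. Solve (13) with right side $-g/b_p$. This gives
$$[W]\le2Q^2e^{s(n_j-n)}\eta^{-M}\varepsilon/\tau\le Q^C\varepsilon/\tau .$$
In $\mathcal G_K[W](\phi+\psi^{(2)})$, the term with $p'=p$ has carrier $\xi$, and its harmonic $n$ cancels the piece of $h$. Its other harmonics are nonresonant. The terms with $p'\ne p$ have carriers $\xi-p+p'$ and are nonresonant by (20). Remove all the nonresonant terms as in Section 4, and sum over $n$ and the cells. ∎

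## 7. Cancellation of the radiation

We now prove part (ii) of the Proposition. Let $(V,\psi)$, with $\psi=\phi+v$, be as stated there, and put $f=F(V,\psi)$.

*The linear equation.* Let $\|G\|_\pm=Y^{-3/2}\|\langle x/Y\rangle^{\pm3}G\|_{s+\delta}$, and let $\mathcal R$ act as $\mathcal R_n$ on the harmonic $n$. We use the free resolvent estimate [17]
$$\|\langle y\rangle^{-1}(-\Delta-k\pm i0)^{-1}\langle y\rangle^{-1}\|_{L^2\to L^2}\le C|k|^{-1/2},\qquad k\in\mathbb R,\ |k|\ge1 .$$
After scaling, it shows that $\mathcal R_n$ has norm at most $CY$ from $\|\cdot\|_+$ to $\|\cdot\|_-$ when $n\ne0$. The Hilbert–Schmidt bound gives $CY^2$ for $n=0$.

In the real space $\langle y\rangle^{-3}L^2$ the operator $U\mathcal R_0$ is compact. So $1+U\mathcal R_0$ maps the functions of integral zero onto a closed subspace of finite codimension. The products $H\varphi$, with $H$ a Hermite function, span a dense subspace, because $\varphi\neq0$ almost everywhere and Hermite functions are total in the Schwartz space. Finitely many of these products, $H_k\varphi$, therefore span a complement.

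Put $U_k(x)=H_k(x/Y)$. On symmetric $G$ with $\int G_0=0$ and real vectors $\mu$, define
$$\mathcal A_*(G,\mu)=G+V_*\mathcal R_0G_0+\sum_k\mu_kU_k\phi_* .$$
After scaling, this operator is independent of $Y$, and it is the identity on the harmonics $n\neq0$. It thus has a right inverse in $\|\cdot\|_+$ which is bounded uniformly in $Y$ and $s$.

Let $\mathbf 1$ be the indicator function of $|x|\le X\ell$, and
$$\mathcal A(G,\mu)=G+\mathbf 1\Big(\tilde V\mathcal RG+\sum_k\mu_k\tilde U_k\psi\Big).$$
The difference $\mathcal A-\mathcal A_*$ has three parts. By (6), $\mathbf 1(\tilde V-V_*)\mathcal R$ has norm at most $C\theta$. The operators $V_*\mathcal R_n$ with $n\ne0$ have norm at most $C/Y$. Finally $\|\mathbf 1\tilde U_k\psi-U_k\phi_*\|_+\le C(\theta+Y^{-1}+e^{-\ell})$.

For small $\theta_0$ and large $Y$ we can therefore solve
$$\mathcal A(G,\mu)=-\mathbf 1f,\qquad\|G\|_{s+\delta}+|\mu|\le C\varepsilon .\tag{23}$$
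The equation itself shows that $G$ is supported in $|x|\le X\ell$.

*The corrections.* Put
$$V^{(1)}=\sum_k\mu_kU_k,\qquad v^{(1)}=\chi\sum_{n\ne0}\mathcal R_nG_n\,e^{-int},\qquad\psi^{(1)}=\mathcal R_0G_0+v^{(1)} .$$
Then $\|v^{(1)}\|_{s,X'}\le Q\varepsilon$. The function $\mathcal R_0G_0$ is harmonic for $|x|>X\ell$. Since $\int G_0=0$, it is at most $Q\varepsilon|x|^{-2}$ in modulus for $|x|\ge2X\ell$, and its $L^2$ norm is at most $Q\varepsilon$. Hence Sections 5 and 6 apply with $\phi'=\phi+\mathcal R_0G_0$ in place of $\phi$.

We have $L\psi^{(1)}=G+h+h'$, where $h$ is given by (22) and $h'$ is the same sum taken over $n<0$ and $n>N$. The terms with $n<0$ contain the factor $e^{-\sqrt{|n|}D/2}$ and are negligible. For $n>N$ we use the extra decay in (23):
$$\|h'\|_{s,X'}\le Q\varepsilon\sup_{n>N}\sqrt n\,e^{-\delta n}\le Q^2\varepsilon^2 .$$

Construct $\mathcal W^{(2)},\psi^{(2)},\mathcal W^{(3)},\psi^{(3)}$ from $\phi'$ and $G$. Let $V^{(2)},V^{(3)}$ be the real potentials of these gratings. Define
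$$V'=V+V^{(1)}+V^{(2)}+V^{(3)},\qquad\psi'=\phi'+v',\qquad v'=v+v^{(1)}+\psi^{(2)}+\psi^{(3)} .$$

*The new error.* Expanding (3) gives
$$\begin{aligned}F(V',\psi')={}&f+G+\tilde V\psi^{(1)}+\tilde V^{(1)}\psi\\&+L\psi^{(2)}+\tilde V^{(2)}(\phi'+\psi^{(2)})\\&+h+L\psi^{(3)}+\tilde V^{(3)}(\phi'+\psi^{(2)})\\&+h'+\tilde V^{(1)}\psi^{(1)}+\tilde V^{(3)}(v^{(1)}+\psi^{(3)})\\&+(\tilde V+\tilde V^{(1)})(\psi^{(2)}+\psi^{(3)})+(\tilde V^{(2)}+\tilde V^{(3)})v\\&+\tilde V^{(2)}(v^{(1)}+\psi^{(3)}).\end{aligned}\tag{24}$$
We estimate the six lines in $\|\cdot\|_{s,X'}$. By Section 4, replacing $\tilde V^{(2)},\tilde V^{(3)}$ by $\mathcal W^{(2)},\mathcal W^{(3)}$ makes a negligible change, and we do so.

The first line vanishes for $|x|\le X\ell$ by (23). So does the fifth, by the supports of the gratings and waves. Both have $\|\cdot\|_{s,X}$ norm at most $Q^C$, by (6). Since $m_{X'}/m_X\le e^{-\sqrt\ell/2}$ for $|x|\ge X\ell$, both are negligible.

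The second line is at most $Q^C\tau^3$ by Lemma 1, and the third is negligible by Lemma 3. The fourth is at most $Q^C\varepsilon^2/\tau^2$. The sixth vanishes because the supports are disjoint. Altogether
$$\|F(V',\psi')\|_{s,X'}\le Q^C(\tau^3+\varepsilon^2\tau^{-2})=2Q^C\varepsilon^{6/5}\le\varepsilon' .$$

In the norms of (6), all the increments are at most $X'^{\,C}\eta+Q^C\varepsilon^{3/5}$. Since $Y\le X$, the remaining conditions of (6) hold with $\theta+\eta^{1/2}$, and so does the first bound in (7).

For the second bound take $\varrho=\frac12\alpha\min|u^\circ\cdot e_1|$. In the strip $|\operatorname{Im}x|\le\varrho$, the potential of a grating satisfies
$$\langle\operatorname{Re}x\rangle^k\,|e^{iK\cdot x}(\rho*W)|\le C_kX'^{\,k}e^{\varrho|K|}[W].$$
For the gratings of Lemma 1, $K$ is parallel to $u$, so $e^{\varrho|K|}\le\Gamma(K)$ by (11). For those of Lemma 3 we use $e^{\varrho|K|}\le Q$. The Hermite terms contribute at most $C_kY^k\varepsilon$. Summing gives (7). This proves the Proposition, and with it the Theorem. ∎

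## 8. Concluding remarks

At no strength or frequency of the field do smoothness and rapid decay of the binding potential guarantee complete ionization, even when the potential is analytic and uniformly small. The bound state subspace which the scattering theory of (1) allows for [4,5] can indeed be nonzero.

The potential we construct depends on $E$ and $\omega$, and we do not expect its bound state to survive a typical perturbation. The result is thus compatible with the generic ionization expected in [7], and it says nothing about the Coulomb potential.

The threshold quasi-energy is essential to our proof. The harmonic $n=0$ decays only as a power, so it can feed gratings at distances much larger than any power of $N$. Away from threshold, eigenfunctions decay exponentially [5], and our argument does not decide whether such states exist.
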